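\documentclass[aps,amsmath,amssymb]{revtex4}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\artanh}{\operatorname{artanh}}

\begin{document}
\title{Quadratic sound attenuation of molecular glasses in the THz regime: a derivation with error bounds.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Inelastic x-ray spectra of amorphous drugs are fitted by a damped harmonic oscillator whose width grows as the square of its frequency, well past the Ioffe-Regel crossover. We derive this behavior for harmonic solids in which random internal modes of the molecules couple to the local strain. The averaged spectrum is proved to lie between two multiples of the spectrum of a viscous reference solid. The factor is computed on a single contact and does not depend on size, geometry, wave vector or damping strength. In a three-dimensional example, one internal mode per contact below the probed frequency fixes both the lineshape and the law $\Gamma=\tau_0\Omega^2$ to within a factor $8/7$. Consequences for the boson peak and the non-ergodicity factor are discussed.
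\end{abstract}

\maketitle

Poorly soluble drugs are often formulated as glasses, and the stability of such formulations has drawn attention to their molecular dynamics \cite{hancock}. The fastest part of this dynamics is accessible to inelastic x-ray scattering (IXS) \cite{sette}. Pogna \emph{et al.} \cite{pogna} applied the technique to Indomethacin (IMC) and Celecoxib (CXB) and found one longitudinal excitation, described by a damped harmonic oscillator (DHO) with a sinusoidal dispersion $\Omega(Q)$. Its width $\Gamma$ grows as $\Omega^{2.2}$ in IMC and as $\Omega^{2.0}$ in CXB. The Ioffe-Regel condition $\Gamma=\Omega/\pi$ is met at $2.3$ and $1.4$~meV, yet the excitation keeps dispersing up to nearly $8$~meV. In that analysis the DHO is assumed, through an instantaneous memory function, and the quadratic law is a fit. Since THz widths in glasses depend little on temperature \cite{ruocco99}, one would like to obtain both from harmonic disorder alone.

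The difficulty is that $\Gamma/\Omega$ is of order one over much of the measured range, so that scattering cannot be treated as weak. The available theories rely on a closure or on a limit. They include heterogeneous elasticity \cite{schirmacher}, Euclidean random matrices \cite{grigera,vogel}, effective media for marginally stable networks \cite{degiuli}, random-matrix ensembles \cite{conyuh}, and the coupling of sound to local oscillators \cite{buchenau,baggioli}. Several of them give a quadratic regime, but to our knowledge none bounds its own error at finite coupling in three dimensions. The microscopic expression of Szamel and Flenner \cite{szamel} has no adjustable parameter, but it needs the eigenvectors of the glass as an input. It also remains debated whether the Ioffe-Regel frequency must coincide with the boson peak \cite{ruffle,ruocco07,festi}.

In the electronic problem an exact result exists. Lloyd showed that a Cauchy-distributed potential acts, on average, as a uniform absorption \cite{lloyd}. This does not carry over to springs, because Cauchy-distributed stiffnesses make a solid unstable. A molecule with internal modes, however, has a \emph{dynamic} stiffness that takes both signs while the solid remains stable. Dense sets of such modes are known to mimic a dashpot \cite{caldeira,pierce,weaver}, and to give Cauchy statistics \cite{mello,aizenman}. A drug molecule has only a few low-lying modes, and its statistics can be only roughly of this kind. The question is then whether the deviations accumulate as a wave is scattered through the sample.

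Here we prove that they do not: the error of the whole solid never exceeds the worst error of a single contact. We use this result to derive the DHO and the quadratic law, at any damping strength, for conservative three-dimensional solids. The work is theoretical and contains no new measurement or simulation.

\section*{Results}

We describe the molecules by a displacement vector $u$, with mass matrix $\mathsf M>0$ and Hessian $H\geq0$. This \emph{backbone} is finite and otherwise arbitrary; in particular it may be amorphous. A real matrix $B$ defines local strains $(Bu)_c$, for example the elongations of the intermolecular contacts. We call each of them a \emph{channel}. Channel $c$ drives its own internal coordinates $q_{ca}$, which stand for torsions or librations, with frequencies $\nu_{ca}>0$ and couplings $k_{ca}>0$. The energy is
\begin{equation}
E=\tfrac12\dot u^T\mathsf M\dot u+\tfrac12u^THu+\tfrac12\sum_{c,a}k_{ca}\Big[\frac{\dot q_{ca}^2}{\nu_{ca}^2}+\big(q_{ca}-(Bu)_c\big)^2\Big].
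\label{energy}
\end{equation}
Every realization is stable, conservative and time-reversal invariant. The internal spectra are random and independent from channel to channel, and $\av{\cdot}$ is the average over them. As usual, we identify the spectrum of a macroscopic sample with this average.

Let $p=\eta-i\omega$ with $\eta>0$. Eliminating the internal coordinates gives each channel an impedance $Z_c$, and gives a probe vector $f\neq0$ the response $Y$:
\begin{equation}
Z_c=\sum_a\frac{k_{ca}\,p}{p^2+\nu_{ca}^2},\qquad
Y=f^\dagger\big[\mathsf Mp+H/p+B^T\mathrm{diag}(Z_c)B\big]^{-1}f .
\label{response}
\end{equation}
The classical thermal spectrum of $f^\dagger\dot u$, convolved with a Lorentzian of half width $\eta$, is $C=(k_BT/\pi)\re\av Y$. For $N$ molecules at positions $\mathbf r_j$ we take $f_j=\hat{\mathbf Q}\,e^{i\mathbf Q\cdot\mathbf r_j}/\sqrt N$. As $\eta\to0$, $C$ then becomes the longitudinal current spectrum $\omega^2S_{in}(Q,\omega)/Q^2$, where $S_{in}$ is the one-phonon part of the dynamic structure factor. Form factors can be included in $f$. Direct x-ray scattering by the internal coordinates is neglected.

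Impedances and responses have positive real part. We compare two such numbers by their hyperbolic distance
\begin{equation}
D(a,b)=2\artanh\left|\frac{a-b}{a+\bar b}\right|,\qquad\text{for which}\quad e^{-D}\leq\frac{\re a}{\re b}\leq e^{D}.
\label{distance}
\end{equation}
A single channel attached to a fixed load $w$ behaves, on average, as an impedance $Z_c^*(w)$ defined by
\begin{equation}
\frac1{Z_c^*(w)+w}=\Big\langle\frac1{Z_c+w}\Big\rangle,\qquad \re w>0 .
\label{single}
\end{equation}
The coherent potential approximation (CPA) \cite{soven} uses this quantity at one self-consistent value of $w$. Our main result is that its range over all $w$ controls the exact average.

\medskip\noindent\textbf{Theorem.} \emph{Fix $p$ with $\re p>0$. Suppose that there are reference impedances $\zeta_c$, with $\re\zeta_c>0$, and a number $d$ such that $D(Z_c^*(w),\zeta_c)\leq d$ for every channel and every $w$ with $\re w>0$. Let $Y_0$ and $C_0$ be the response and the spectrum obtained by replacing each $Z_c$ with $\zeta_c$. Then, for every backbone, every $B$ and every probe,}
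\begin{equation}
D(\av Y,Y_0)\leq d,\qquad\text{and hence}\qquad e^{-d}\,C_0\leq C\leq e^{d}\,C_0 .
\label{main}
\end{equation}

The proof is in the Methods section. The bound is multiplicative, so it holds in the wings of the line as well as at the peak. The first inequality is optimal among those valid for every passive backbone. The bounds below also survive the limit $\eta\to0$, taken before or after $N\to\infty$. A statement at real frequency refers to every limit point as $\eta\to0$.

The hypothesis is conveniently checked on the reflection amplitude $R=(\zeta-Z)/(\bar\zeta+Z)$ of a channel. If
\begin{equation}
\epsilon:=2\sup_{|\xi|<1}\Big|\Big\langle\frac{R}{1-\xi R}\Big\rangle\Big|\leq2\sum_{j\geq1}|\av{R^j}|
\label{eps}
\end{equation}
is smaller than one, the channel satisfies the hypothesis with $e^{-d}=1-\epsilon$. We evaluate $\epsilon$ for two opposite kinds of internal spectrum.

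The first is a \emph{regular ladder} with a random spacing, $\nu_{ca}=(a-\frac12)\pi/t_c$ and $k_{ca}=2\gamma_c/t_c$ for $a=1,2,\dots$. We give $t_c$ the symmetric triangular distribution on $[0,2\pi/\omega_1]$. A channel then has, on average, one mode below $\omega_1$. With $\zeta_c=\gamma_c$ and $y=\omega/\omega_1$ we find, at real frequency,
\begin{equation}
\epsilon\leq\frac{\{y\}(1-\{y\})}{y^2},
\label{ladder}
\end{equation}
where $\{y\}$ is the fractional part of $y$. The right side is at most $1/8$ for all $\omega\geq\omega_1$, and it is never larger than $1/(4y^2)$.

The second is a \emph{finite irregular spectrum}. Each channel has $n$ modes of coupling $k_c/n$. Their frequencies are drawn independently from any smooth density $h$ with compact support in $(0,\infty)$. Wherever $h(\omega)>0$,
\begin{equation}
\epsilon\leq\frac{c(h,\omega)}{n}\qquad\text{for}\qquad
\zeta_c=k_c\Big[\frac\pi2h(\omega)-i\omega\,\mathrm P\!\!\int\frac{h(\nu)\,d\nu}{\nu^2-\omega^2}\Big].
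\label{irregular}
\end{equation}
Suppose that $h$ takes its maximum value $h_0$ throughout a band $\nu_-<\omega<\nu_+$. In that band the constant reference $\gamma_c=\pi k_ch_0/2$ can be used instead, with
\begin{equation}
d\leq O(1/n)+\frac2\pi\artanh\max\Big(\frac{\nu_-}\omega,\frac\omega{\nu_+}\Big).
\label{flat}
\end{equation}
In both cases, therefore, a flat density of internal modes acts as a dashpot of constant strength $\gamma_c$.

Now let the channels be the contacts themselves, so that $H=B^T\mathrm{diag}(K_c)B$. Let the couplings scale with the contact stiffness, $\gamma_c=\tau_0K_c$. The reference solid is then diagonal in the mass-normalized modes $e_j$ of the backbone, of frequencies $\Omega_j$:
\begin{equation}
Y_0=\sum_j|f^\dagger e_j|^2\,\frac{p}{p^2+\tau_0\Omega_j^2\,p+\Omega_j^2}.
\label{modes}
\end{equation}
Each term is a DHO of width $\tau_0\Omega_j^2$. Equations (\ref{main}) and (\ref{modes}) hold for any network geometry.

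A single term remains when the probe is a mode of the backbone. Take a face-centered cubic arrangement of molecules of mass $M$, with cube edge $a_0$, nearest-neighbor stiffness $K$ and periodic boundaries, and take $\mathbf Q$ along a cube axis. Then
\begin{equation}
\Omega(Q)=\sqrt{\frac{8K}{M}}\,\Big|\sin\frac{Qa_0}{4}\Big|,\qquad\Gamma(Q)=\tau_0\,\Omega(Q)^2 .
\label{law}
\end{equation}
With regular ladders, for every $\tau_0>0$, every such $Q$ with $\Omega(Q)>0$ and every $\omega\geq\omega_1$,
\begin{equation}
\frac78\,S_{DHO}\leq S_{in}(Q,\omega)\leq\frac87\,S_{DHO},\qquad
S_{DHO}=\frac{k_BTQ^2}{\pi M}\,\frac{\Gamma(Q)}{[\omega^2-\Omega(Q)^2]^2+\omega^2\Gamma(Q)^2}.
\label{dho}
\end{equation}
These bounds include all orders of scattering among the longitudinal and transverse branches.

The attenuation itself is bounded in the same way. Define the exact memory function $m(Q,\omega)$ by $1/(M\av Y)=p+\Omega^2/p+m$. The distance $D$ is unchanged by inversion and by imaginary translations, so $D(m,\tau_0\Omega^2)\leq d$ at real frequency. For $\omega\geq\omega_1$ this gives
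\begin{equation}
\frac78\leq\frac{\re m}{\tau_0\Omega^2}\leq\frac87,\qquad\frac{|\im m|}{\tau_0\Omega^2}\leq\frac{15}{112}.
\label{memory}
\end{equation}
The tolerances shrink as $(\omega_1/\omega)^2$. An instantaneous memory function is thus a consequence of the Hamiltonian (\ref{energy}) and need not be assumed.

\section*{Discussion}

Equations (\ref{law})--(\ref{memory}) contain the features reported for the two drugs \cite{pogna}: a DHO lineshape, a sinusoidal dispersion, and a width that follows $\Omega^2$ even where the dispersion bends. The Ioffe-Regel condition gives $\Omega_{IR}=1/(\pi\tau_0)$. The published crossovers correspond to $\tau_0=0.15$~ps in CXB and, treating the exponent $2.2$ as $2$, to $\tau_0=0.09$~ps in IMC. At $8$~meV the quadratic law then gives $\Gamma/\Omega=1.8$ and $1.1$. The bounds are as tight there as for a weakly damped wave, because $\tau_0$ does not enter $\epsilon$. Nothing in the lineshape changes at $\Omega_{IR}$, and the current peak of the reference follows $\Omega(Q)$ up to the zone boundary.

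The mechanism is simple. At real frequency a channel reflects all the energy that it receives, with a random phase. If this phase is uniform, all the moments in eq.~(\ref{eps}) vanish and Lloyd's result \cite{lloyd} is recovered. In the ladder, one mode per channel already makes the phase nearly uniform. The factor $Q^2$ arises because a uniform translation does not strain the contacts.

The apparent damping caused by undamped oscillators is familiar from bath models and from the theory of fuzzy structures \cite{caldeira,pierce,weaver}, where it is obtained for a continuum or a large number of modes. What is added here is a bound for a few modes per channel, at real frequency, in a solid with arbitrarily many channels. Geometry-independent bounds of a related kind are known for the long-wavelength response of composites \cite{bergman}, and Wegner's estimates bound the density of states \cite{wegner}. Equation (\ref{main}) applies to a plane wave at any $Q$. It also controls the CPA, whose impedances lie within $d$ of $\zeta_c$ by eq.~(\ref{single}). The CPA response is therefore within $2d$ of the exact one.

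The ordered backbone was chosen only to isolate one term of eq.~(\ref{modes}). For an amorphous backbone, the terms with $|\Omega_j^2/\Omega^2-1|\leq\sigma<1$ sum to a single DHO, up to an additional distance of at most $\sigma\sqrt{[1+(\omega\tau_0)^{-2}]/(1-\sigma)}$. The other terms form a background. The number of channels can also be reduced. With one ladder per molecule of the cubic solid, coupled to the sum of the elongations of its twelve contacts, eq.~(\ref{dho}) holds with $\Gamma=(32\gamma/M)\sin^2(Qa_0/2)$. This is again quadratic at long wavelength.

The model separates the Ioffe-Regel crossover from the boson peak. Let $\mathcal N(\omega)$ be the mean number of modes per molecule below $\omega$, in the cubic solid with a ladder on every contact. We show in the Methods section that
\begin{equation}
\mathcal N(\omega_1)\geq6,\qquad\mathcal N(\omega)\leq6+6\,\omega/\omega_1 .
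\label{count}
\end{equation}
If $\omega_1$ is below the Debye frequency $\omega_D$, the reduced count $\mathcal N/\omega^3$ exceeds the Debye level $3/\omega_D^3$ at $\omega_1$. Everywhere above $4\omega_1/3$ it is smaller than at $\omega_1$, so its maximum cannot lie there. The parameters $\omega_1$ and $\tau_0$ are independent, and $\Omega_{IR}$ can exceed the position of this peak by any factor. A coincidence of the two frequencies \cite{ruffle,festi} therefore requires a relation between the number of modes and their coupling to strain. It does not follow from harmonic disorder alone, in line with the reservations of Ref.~\cite{ruocco07}.

The non-ergodicity factor is insensitive to the damping. The Boltzmann weight of eq.~(\ref{energy}) factorizes in the variables $u$ and $q-Bu$, so the static fluctuations of $u$ are those of the backbone. For a sharp backbone mode the inelastic intensity is $k_BT/(Mv^2)$, with $v=\Omega/Q$. This reproduces the known harmonic relation $f_Q^{-1}=1+\alpha T/T_g$ \cite{scopigno}, with $\alpha=k_BT_g/(Mv^2S_{el})$ and $S_{el}$ the elastic intensity. The same static frequency appears in the DHO. Strong THz damping is thus compatible with the absence of anomalous dispersion noted in IMC \cite{pogna}.

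The result has definite limits. It assumes harmonic forces and independent channels. It gives no useful bound at frequencies below which a channel has much less than one mode, and so it says nothing about the Rayleigh regime. It concerns the averaged response and does not decide whether the eigenmodes are localized. Finally, we have not shown that IMC and CXB satisfy the hypotheses, since their internal spectra and couplings are not determined by the data of Ref.~\cite{pogna}. The requirement of one mode per channel is easier to meet at the top of the measured range than near $\Omega_{IR}$.

In conclusion, the DHO lineshape and the quadratic attenuation law follow, with explicit errors, from a stable harmonic Hamiltonian in three dimensions. The derivation remains valid beyond the Ioffe-Regel crossover, and it reduces the many-molecule problem to the statistics of one contact.

\section*{Methods}

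\emph{Reduction to reflection amplitudes.} The matrix $W=\mathsf Mp+H/p$ has a positive definite Hermitian part, and $\re Z_c\geq0$. Apart from independence, these are the only properties used in proving the theorem. Infinite ladders are understood as limits of finite ones, for which $Z_c$ and $Y$ converge when $\re p>0$.

We may set $\zeta_c=1$. To do so, move $iB^T\mathrm{diag}(\im\zeta_c)B$ into $W$, multiply row $c$ of $B$ by $\sqrt{\re\zeta_c}$, and replace $Z_c$ with $(Z_c-i\im\zeta_c)/\re\zeta_c$. This preserves $D$, the Hermitian part of $W$, and the form of eq.~(\ref{single}). The amplitudes are now $R_c=(1-Z_c)/(1+Z_c)$, with $|R_c|\leq1$, and we write $R=\mathrm{diag}(R_c)$.

Put $A=W+B^TB$ and $U=2BA^{-1}B^T-1$. For any vector $x$, with $v=A^{-1}B^Tx$,
\begin{equation}
\|Ux\|^2=\|x\|^2-4\re v^\dagger Wv\leq\|x\|^2 ,
\end{equation}
so $U$ is a contraction. For any matrix $\Sigma$ on the channels with $\|\Sigma\|<1$, define
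\begin{equation}
\begin{split}
Y[\Sigma]&=f^\dagger\big[W+B^T(1-\Sigma)(1+\Sigma)^{-1}B\big]^{-1}f\\
&=Y_0+2f^\dagger A^{-1}B^T\,\Sigma(1-U\Sigma)^{-1}\,BA^{-1}f .
\end{split}
\label{woodbury}
\end{equation}
The second line is the Woodbury identity. The Hermitian part of $(1-\Sigma)(1+\Sigma)^{-1}$ is positive. Hence $\re Y[\Sigma]>0$, and $|Y[\Sigma]|$ is bounded uniformly in $\Sigma$. By dominated convergence, $\av{Y[\lambda R]}\to\av Y$ as $\lambda\uparrow1$.

For one channel with $W=w$ and $B=f=1$, the contraction $U$ is the number $\xi=(1-w)/(1+w)$, and
\begin{equation}
\frac1{Z+w}=\frac1{1+w}+\frac2{(1+w)^2}\,\frac R{1-\xi R}.
\label{scalar}
\end{equation}
By eq.~(\ref{single}), the function $R_c^*(\xi)=(1-Z_c^*)/(1+Z_c^*)$ therefore satisfies
\begin{equation}
\frac{R_c^*}{1-\xi R_c^*}=\Big\langle\frac{R_c}{1-\xi R_c}\Big\rangle,\qquad\text{or equivalently}\qquad\frac1{1-\xi R_c^*}=\Big\langle\frac1{1-\xi R_c}\Big\rangle .
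\label{rstar}
\end{equation}
The hypothesis of the theorem states that this holomorphic function obeys $|R_c^*|\leq r:=\tanh(d/2)$ in the unit disc. We may take $r>0$; the case $d=0$ follows as a limit.

\emph{The disorder average.} We show that for each $0<\lambda<1$ there is a matrix $\Sigma$ with
\begin{equation}
\av{R(1-\lambda UR)^{-1}}=\Sigma(1-\lambda U\Sigma)^{-1},\qquad\|\Sigma\|\leq r .
\label{claim}
\end{equation}
The argument uses Mookerjee's augmented space \cite{mookerjee}, with each random variable represented by a contraction. The contraction comes from the following standard realization theorem \cite{agler}. If $\varphi$ is holomorphic in the unit disc and $|\varphi|\leq1$, there are a Hilbert space $\mathcal K$ and an operator $V$ on $\mathbb C\oplus\mathcal K$, with $\|V\|\leq1$, whose blocks satisfy
\begin{equation}
\varphi(\xi)=V_{00}+\xi V_{01}(1-\xi V_{11})^{-1}V_{10}.
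\end{equation}

Apply it to $\varphi=R_c^*/r$, obtaining $V_c$ on $\mathbb C\oplus\mathcal K_c$. Let $|0\rangle$ be the unit vector of the summand $\mathbb C$. Put $L_c=\mathrm{diag}(\sqrt r,1)$ and $X_c=L_cV_cL_c$. A Schur complement gives
\begin{equation}
\langle0|(1-\xi X_c)^{-1}|0\rangle=\frac1{1-\xi R_c^*(\xi)}.
\end{equation}
Comparing powers of $\xi$ with eq.~(\ref{rstar}), we find $\langle0|X_c^j|0\rangle=\av{R_c^j}$ for every $j\geq0$.

Form the tensor product of the channel space with all the spaces $\mathbb C\oplus\mathcal K_c$. On it define $\mathcal X=\sum_c|c\rangle\langle c|\otimes X_c$, where $X_c$ acts on its own factor. Define $\mathcal V$ and $\mathcal L$ in the same way, and put $\mathcal U=\lambda U\otimes1$. Let $P$ be the projector on the state $|0\rangle$ in every auxiliary factor, and let $P^\perp=1-P$. These operators have three properties:
\begin{itemize}
\item $\mathcal X=\mathcal L\mathcal V\mathcal L$, with $\|\mathcal V\|\leq1$, $\|\mathcal L\|\leq1$ and $\|\mathcal U\|\leq\lambda$;
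\item $\mathcal U$ and $\mathcal L$ commute with $P$;
\item $\mathcal LP=\sqrt r\,P$.
\end{itemize}

Expand $R(1-\lambda UR)^{-1}$ in its norm-convergent geometric series. A sequence of channels that visits $c$ a total of $j_c$ times carries the factor $\prod_cR_c^{j_c}$. By independence, its mean is $\prod_c\av{R_c^{j_c}}=\prod_c\langle0|X_c^{j_c}|0\rangle$. Therefore
\begin{equation}
\av{R(1-\lambda UR)^{-1}}=P\mathcal X(1-\mathcal U\mathcal X)^{-1}P .
\label{augmented}
\end{equation}

For $x$ in the range of $P$, let $x'$ be the unique solution of $x'=\mathcal UP^\perp\mathcal X(x+x')$, and define $\Sigma x=P\mathcal X(x+x')$. Given $x_0$ in the range of $P$, split $(1-\mathcal U\mathcal X)^{-1}x_0=x+x'$ along $P$ and $P^\perp$. The $P^\perp$ component of this equation is the one that defines $x'$. The $P$ component is $x=x_0+\lambda U\Sigma x$. With eq.~(\ref{augmented}), this gives the identity in eq.~(\ref{claim}).

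To bound the norm, put $g=\mathcal V\mathcal L(x+x')$. Then
\begin{equation}
\|g\|^2\leq r\|x\|^2+\|x'\|^2,\qquad\|x'\|=\|\mathcal U\mathcal LP^\perp g\|\leq\|P^\perp g\|.
\end{equation}
Subtracting gives $\|Pg\|^2\leq r\|x\|^2$. Since $\Sigma x=\sqrt r\,Pg$, we obtain $\|\Sigma x\|\leq r\|x\|$, which proves eq.~(\ref{claim}).

\emph{End of the proof, and optimality.} Equations (\ref{woodbury}) and (\ref{claim}) give $\av{Y[\lambda R]}=Y[\lambda\Sigma]$. The function $t\mapsto Y[t\lambda\Sigma/r]$ maps the unit disc holomorphically into the right half plane, and it equals $Y_0$ at $t=0$. The Schwarz--Pick lemma at $t=r$ gives $D(Y[\lambda\Sigma],Y_0)\leq2\artanh r=d$. Letting $\lambda\uparrow1$ proves the theorem. The same lemma, applied to a diagonal $\Sigma$, gives the statement on the CPA.

For a backbone with one coordinate, $W=w$, we have $D(\av Y,Y_0)=D(Z^*(w)+w,\zeta+w)$. As $\re w\to0$, this tends to the boundary value of $D(Z^*(w),\zeta)$. The supremum of the bounded holomorphic function $|R^*|$ is the essential supremum of its boundary values. Hence no number smaller than $\sup_wD(Z^*(w),\zeta)$ can serve for all $W$. At real frequency, any imaginary $w$ is realized by one mass and one spring.

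\emph{The criterion and the limit of real frequency.} Let $F(\xi)=\av{R/(1-\xi R)}=\sum_{j\geq1}\av{R^j}\xi^{j-1}$. Equation (\ref{rstar}) gives $R^*=F/(1+\xi F)$. If $|F|\leq\epsilon/2<1/2$, we can take $r=\epsilon/(2-\epsilon)$, so that $e^{-d}=(1-r)/(1+r)=1-\epsilon$.

It is enough to estimate $r$ at real frequency. The numbers $1/(Z+w)$ lie in the disc that is the image of the half plane $\re z\geq\re w$ under inversion. So does their mean, and therefore $\re Z^*\geq0$ and $|R^*|\leq1$ in all cases. For fixed $\zeta$ and $\xi$, $R^*$ is thus a bounded holomorphic function of $p$, and it is the Poisson integral of its boundary values. In both examples these values are obtained by setting $p=-i\omega$, since a mode lies exactly at $\omega$ with probability zero. Writing $r(p)=\sup_\xi|R^*|$, we have
\begin{equation}
r(\eta-i\omega)\leq\int\frac{d\omega'}\pi\,\frac{\eta\;r(-i\omega')}{(\omega-\omega')^2+\eta^2}.
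\end{equation}
Any bound on $r(-i\omega')$ that is continuous at $\omega$ therefore also bounds $\limsup_{\eta\to0}r(\eta-i\omega)$. The integral gives the tolerance at finite resolution as well.

\emph{Regular ladder.} The partial fraction expansion of the hyperbolic tangent gives $Z=\gamma\tanh(pt)$, so $R=e^{-2pt}$. The variable $t$ is the sum of two independent uniform variables on $[0,\pi/\omega_1]$. At real frequency, then,
\begin{equation}
2\sum_{j\geq1}|\av{R^j}|=2\sum_{j\geq1}\frac{\sin^2(j\pi y)}{(j\pi y)^2}=\frac{\{y\}(1-\{y\})}{y^2},
\end{equation}
where we used $\sum_j j^{-2}\sin^2jx=x(\pi-x)/2$ for $0\leq x\leq\pi$. On $1\leq y\leq2$ the maximum is $1/8$, reached at $y=4/3$. For $y\geq2$ the value is at most $1/16$. The hyperbolic disc of radius $d$ about a real number $\Gamma$ has Euclidean center $\Gamma\cosh d$ and radius $\Gamma\sinh d$. With $e^d=8/7$ this gives eq.~(\ref{memory}).

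Clamping $u$ imposes three constraints per molecule and leaves the frequencies $\nu_{ca}$. By the min-max principle, $\mathcal N(\omega)$ lies between the number of these frequencies below $\omega$, per molecule, and that number plus three. A ladder has $\lfloor\omega t/\pi+1/2\rfloor$ modes below $\omega$. The mean of this count is at most $y+1/2$, and at $y=1$ it equals $7/8+1/8=1$. There are six contacts per molecule, which gives eq.~(\ref{count}).

\emph{Irregular spectrum.} Let $\Phi(s)=\av{e^{-sZ}}$, so that $\av{1/(Z+w)}=\int_0^\infty e^{-sw}\Phi\,ds$. Suppose that $\zeta=-\Phi'(0^+)$, and normalize it to one. Two integrations by parts and eq.~(\ref{scalar}) give $2F=\int_0^\infty e^{-sw}(\partial_s+1)^2\Phi\,ds$. Undoing the normalization,
\begin{equation}
\epsilon\leq\frac1{\re\zeta}\int_0^\infty\big|(\partial_s+\zeta)^2\Phi(s)\big|\,ds .
\label{laplace}
\end{equation}

By scaling we set $k_c=1$. At real frequency $Z=-(i\omega/n)\sum_az_a$, with $z_a=1/(\nu_a^2-\omega^2)$. Let $\tilde h$ be the density of $\nu^2$. The density of $z$ is $G(z)/z^2$, where $G(z)=\tilde h(\omega^2+1/z)$. Hence $\Phi(s)=\chi(s/n)^n$, with
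\begin{equation}
\chi(x)=\int e^{i\omega xz}\,\frac{G(z)}{z^2}\,dz .
\end{equation}

The function $G$ is smooth and vanishes near $z=0$. At infinity it behaves as $G_0+G_1/z+O(z^{-2})$, with $G_0=h(\omega)/2\omega$. It is therefore the sum of a constant, a multiple of $z/(1+z^2)$, and an integrable function. Up to a constant factor, $\chi''$ is the Fourier transform of $G$, so it is continuous and bounded for $x>0$. Then $\chi'$ is bounded too.

As $x\downarrow0$, dominated convergence gives $(1-\re\chi)/x\to\pi\omega G_0$ and $\im\chi/x\to\omega\,\mathrm P\av z$. Thus $-\chi'(0^+)$ is the number $\zeta$ of eq.~(\ref{irregular}), and $\re\zeta>0$. The density of $z$ has an integrable second derivative, so $\chi=O(x^{-2})$ at infinity. Also $|\chi(x)|<1$ for $x>0$. It follows that there are constants $b>0$, $\theta<1$ and $c_1$ such that
\begin{equation}
|\chi|\leq e^{-bx}\ \ (x\leq1),\qquad|\chi|\leq\theta\ \ (x\geq1),\qquad|\chi'+\zeta\chi|\leq c_1\min(x,1).
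\end{equation}

Differentiation gives, at $x=s/n$,
\begin{equation}
(\partial_s+\zeta)^2\Phi=\chi^{n-2}\Big[(\chi'+\zeta\chi)^2+\frac{\chi\chi''-\chi'^2}{n}\Big].
\end{equation}
For $n\geq3$, the integral in eq.~(\ref{laplace}) is then at most a constant times
\begin{equation}
n\int_0^1e^{-b(n-2)x}\Big(x^2+\frac1n\Big)dx+n\,\theta^{\,n-3}\int_1^\infty|\chi|\,dx=O(1/n).
\end{equation}
All the constants are locally uniform in $\omega$, and $\zeta$ is continuous in $\omega$. This proves eq.~(\ref{irregular}).

For a flat band we use $\mathrm P\!\int_0^\infty d\nu/(\nu^2-\omega^2)=0$ to write $\im\zeta=\omega\int_0^\infty(h_0-h)\,d\nu/(\nu^2-\omega^2)$. The ranges $\nu<\nu_-$ and $\nu>\nu_+$ contribute with opposite signs. Their magnitudes are at most $h_0\artanh(\nu_-/\omega)$ and $h_0\artanh(\omega/\nu_+)$. Finally,
\begin{equation}
D(a,b)\leq2\sinh\frac{D(a,b)}2=\frac{|a-b|}{\sqrt{\re a\,\re b}} .
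\label{sinh}
\end{equation}
Hence $D(\zeta,\re\zeta)\leq|\im\zeta|/\re\zeta$, and the triangle inequality gives eq.~(\ref{flat}). The estimate quoted for amorphous backbones follows by applying eq.~(\ref{sinh}) to $p+\Omega_j^2(\tau_0+1/p)$ and using the convexity of discs.

\end{document}
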